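# Stability and existence of Gibbs states over the cone of discrete measures: the critical dimension is three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when stability of a pair interaction guarantees a Gibbs perturbation of the Gamma measure on $\mathbb R^d$. The potential is only assumed to be measurable and $O((1+|x-y|)^{-p})$ for some $p>d$. For $d\le3$, a Gibbs measure exists if and only if the potential is stable. For every $d\ge4$ this is false: we construct a bounded, finite range, positive semidefinite potential with no Gibbs measure at all. In all dimensions, a stable potential has a Gibbs measure if it is superstable, translation invariant, or only weakly attractive. We also prove exponential moment bounds of Ruelle type.

**Keywords:** Gamma measure, discrete Radon measures, DLR equation, stability, Agmon metric, branched transport.

**2020 Mathematics Subject Classification:** 82B21; 60G57, 60K35.

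## 1 Introduction

The Gamma measure describes a free system of particles whose positions are dense in $\mathbb R^d$ and whose masses are locally summable. A configuration is a discrete measure $\eta=\sum_i s_i\delta_{x_i}$, and a pair potential $\phi$ gives it the formal energy $\iint\phi\,d\eta\,d\eta$. This energy is quadratic in the mass, while the Gamma measure has only exponential tails. Partition functions are therefore finite only if $\phi$ is *stable*, meaning that the energy of positive measures is nonnegative. We ask whether this necessary condition already yields an infinite volume Gibbs state.

Hagedorn, Kondratiev, Pasurek and Röckner [8] introduced the model. They proved existence for bounded finite range potentials that are nonnegative or satisfy the repulsion condition
$$\inf_{|x-y|\le r}\phi(x,y)>2m\|\phi^-\|_\infty\quad\text{for some }r>0,\tag{1.1}$$
where $m$ is an explicit bound for the number of cubes of diameter $r$ interacting with a given one. Later work on the cone [3, 6] varies the reference measure but retains finite range and a repulsion condition.

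Related results do not settle the question either. For point processes, the entropy method gives existence without superstability [5, 13], but it relies on translation invariance. For unbounded lattice spins, the estimates of Ruelle [14] and Lebowitz and Presutti [9] need superstability, and the recent ones of Panagiotis and Veitch [12] need single-spin tails that dominate the interaction.

We show that the answer depends on the dimension. Let $|\phi(x,y)|\le\mathrm{const}\,(1+|x-y|)^{-p}$ with $p>d$.

* If $d\le3$, a Gibbs measure exists **if and only if** $\phi$ is stable (Theorem 4.6).
* If $d\ge4$, some bounded, finite range, positive semidefinite $\phi$ has **no** Gibbs measure, tempered or not (Theorem 5.1).
* In any dimension, stability together with superstability, translation invariance or weak attraction gives existence (Theorem 4.6). This contains the existence theorem of [8] for the Gamma measure.

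Theorem 4.7 adds moment bounds of Ruelle type, which were asked for in [8, Section 5]. The first two results are the main ones. The superstable and translation invariant cases are close to the classical results above, and we include short proofs to complete the picture.

Our estimates come from integration by parts along local rescalings of the mass. This uses the scaling structure of the Gamma measure [15]; for integration by parts as a source of a priori bounds, see [2]. We localize with the IMS formula [4] and a weight of Agmon type [1]. The new features are that the weight depends on the configuration, and that it satisfies a Hardy-type inequality with a logarithmic gain when $d\le3$. The counterexample uses the dyadic networks of branched transport [11, 16] with cost exponent $2/3$. This exponent equals the critical value $1-1/d$ of that theory exactly when $d=3$.

Section 2 recalls the Gamma measure, and Section 3 sets up the Gibbsian formalism. Section 4 proves existence and the moment bounds. Section 5 contains the counterexample, and Section 6 discusses the scope of the results.

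## 2 Gamma measures

We use the maximum norm $|\cdot|$ and write $\langle x\rangle=1+|x|$ and $\mu(f)=\int f\,d\mu$. Let $\mathbb K$ be the cone of nonnegative discrete Radon measures on $\mathbb R^d$. It is a standard Borel space [8, Section 2]. The letter $\Delta$ denotes a bounded Borel set, and $\eta_\Delta$ is the restriction of $\eta$ to it.

For $\theta>0$, the Gamma measure $\mathcal G_\theta$ is the law of $\sum_i s_i\delta_{x_i}$, where $\{(s_i,x_i)\}$ is a Poisson process with intensity $\theta s^{-1}e^{-s}\,ds\,dx$. Let $\mathcal G_\Delta$ be the law of $\eta_\Delta$. We use two standard properties [15].

* Restrictions to disjoint sets are independent.
* If $|\Delta|>0$, the mass $\eta(\Delta)$ has density proportional to $s^{\theta|\Delta|-1}e^{-s}$ and is independent of the *shape* $\eta_\Delta/\eta(\Delta)$.

## 3 Gibbsian formalism on $\mathbb K$

**Assumption $(\phi)$.** The potential $\phi:\mathbb R^d\times\mathbb R^d\to\mathbb R$ is symmetric and measurable, and for some $p>d$ and $M_\pm\in(0,\infty)$,
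$$-M_-\langle x-y\rangle^{-p}\le\phi(x,y)\le M_+\langle x-y\rangle^{-p}.$$

This is assumed throughout. We fix $\delta=\min\{1/2,(p-d)/3\}$.

### 3.1 Partition of the space and stability

Put $Q_k=k+[0,1)^d$ for $k\in\mathbb Z^d$, and $\Delta_\Lambda=\bigcup_{k\in\Lambda}Q_k$ for finite $\Lambda\subset\mathbb Z^d$. A symmetric matrix $J$ is *copositive* if $s\cdot Js\ge0$ for all vectors $s\ge0$. We consider two conditions.

**(S) Stability.** For every $n$ and Lebesgue-almost every $(x_1,\dots,x_n)$, the matrix $(\phi(x_i,x_j))_{i,j}$ is copositive.

**(SS) Superstability.** For some $A>0$, the kernel $\phi(x,y)-A\sum_k1_{Q_k}(x)1_{Q_k}(y)$ satisfies (S).

For example, the sum of a nonnegative kernel and a positive semidefinite kernel is stable. Finite range and (1.1) imply (SS). Indeed, [8, Lemma 3.2] bounds the energy below by a positive multiple of the sum of squared masses of small cubes, and the Cauchy–Schwarz inequality converts this to unit cubes.

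### 3.2 Local Gibbs specification

As in [8], we put
$$H_\Delta(\eta|\xi)=\int_\Delta\int_\Delta\phi\,d\eta\,d\eta+2\int_{\Delta^c}\int_\Delta\phi(x,y)\,\eta(dx)\,\xi(dy),\qquad Z_\Delta(\xi)=\mathcal G_\Delta\big(e^{-H_\Delta(\cdot|\xi)}\big).$$
The diagonal $x=y$ is included. Call $\xi$ *admissible* for $\Delta$ if the integrals converge absolutely for $\mathcal G_\Delta$-almost all $\eta$ and $Z_\Delta(\xi)<\infty$. In that case $\pi_\Delta(\cdot|\xi)$ is the law of $\zeta+\xi_{\Delta^c}$, where $\zeta$ has law $Z_\Delta(\xi)^{-1}e^{-H_\Delta(\zeta|\xi)}\mathcal G_\Delta(d\zeta)$.

**Definition 3.1.** A probability measure $\mu$ on $\mathbb K$ satisfies the *DLR equation in* $\Delta$ if $\mu$-almost every $\xi$ is admissible and $\mu=\int\pi_\Delta(\cdot|\xi)\,\mu(d\xi)$. It is a *Gibbs measure* if this holds for all $\Delta$.

Let $G(\phi)$ be the set of Gibbs measures. As in [8], $G^t(\phi)$ consists of the *tempered* ones, for which almost surely $\sum_k\eta(Q_k)^2e^{-\alpha|k|}<\infty$ for all $\alpha>0$. The subset $G^{\rm sp}(\phi)\subset G^t(\phi)$ consists of those with *subpolynomial growth*: almost surely $\sup_k\langle k\rangle^{-\alpha}\eta(Q_k)<\infty$ for all $\alpha>0$.

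**Lemma 3.2.** *If (S) fails, then $G(\phi)=\varnothing$.*

*Proof.* There are $n$, a cube $\Delta$, a number $\varepsilon>0$, and a set of positive measure in $(\Delta\times[\varepsilon,1/\varepsilon])^n$ on which $\sum\phi(x_i,x_j)s_is_j\le-\varepsilon$. With positive $\mathcal G_\Delta$-probability, the atoms of mass at least $\varepsilon$ form an $n$-tuple from this set. Independently, the total mass of the other atoms is below any prescribed positive bound with positive probability.

Hence $H_\Delta(\bar\eta|0)<0$ for a set of shapes $\bar\eta$ of positive probability. For such a shape, $H_\Delta(s\bar\eta|\xi)$ is a quadratic polynomial in $s$ with negative leading coefficient. Integrating over $s$ gives $Z_\Delta(\xi)=\infty$, so no $\xi$ is admissible. ∎

We next reformulate the DLR equation without partition functions. Put $Y(\eta)=\int\langle y\rangle^{-p}\eta(dy)$. Split $\eta=\zeta+\xi$ with $\zeta=\eta_\Delta$ and $\xi=\eta_{\Delta^c}$. For $\xi'\le\xi$, Assumption $(\phi)$ gives
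$$|H_\Delta(\zeta|\xi)|\le C_\Delta\zeta(\Delta)\big(\zeta(\Delta)+Y(\xi)\big),\qquad|H_\Delta(\zeta|\xi)-H_\Delta(\zeta|\xi')|\le C_\Delta\zeta(\Delta)\,Y(\xi-\xi').\tag{3.1}$$

**Lemma 3.3.** *Suppose $Y<\infty$ $\mu$-almost surely. Then $\mu$ satisfies the DLR equation in $\Delta$ if and only if*
$$\hat\mu(d\zeta,d\zeta',d\xi)=e^{-H_\Delta(\zeta'|\xi)}\,\mathcal G_\Delta(d\zeta')\,\mu(d\zeta,d\xi)$$
*is symmetric in $\zeta,\zeta'$.*

*Proof.* Let $P_\xi$ be the conditional law of $\zeta$ given $\xi$, and let $N_\xi=e^{-H_\Delta(\cdot|\xi)}\mathcal G_\Delta$. Symmetry means that for almost every $\xi$,
$$P_\xi(E)N_\xi(E')=P_\xi(E')N_\xi(E)\quad\text{for all }E,E'.$$
The DLR equation clearly implies this. Conversely, take $E'=\{\zeta(\Delta)\le T\}$ with $T$ so large that $P_\xi(E')>0$. By (3.1), $0<N_\xi(E')<\infty$. Thus $N_\xi$ is a finite positive multiple of $P_\xi$. ∎

### 3.3 Conditioning on shapes

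Write $s_k=\eta(Q_k)$ and $\bar\eta_k=\eta_{Q_k}/s_k$. Under $\pi_{\Delta_\Lambda}(\cdot|\xi)$ and given the shapes, the vector $s=(s_k)_{k\in\Lambda}$ has density proportional to
$$e^{-U(s)}\prod_{k\in\Lambda}s_k^{\theta-1},\qquad U(s)=\sum_{k\in\Lambda}b_ks_k+s\cdot Js.\tag{3.2}$$
Here
$$J_{kj}=\iint\phi\,d\bar\eta_k\,d\bar\eta_j,\qquad b_k=1+2\int_{\Delta_\Lambda^c}\int\phi(x,y)\,\bar\eta_k(dx)\,\xi(dy).$$
Under (S), almost surely
$$J\text{ is copositive},\qquad J_{kj}\ge-M_-|k-j|^{-p}\quad(k\ne j).\tag{3.3}$$
To see the first assertion, apply (S) to the finitely many atoms of mass at least $\varepsilon$, whose positions have an absolutely continuous law, and let $\varepsilon\to0$. In the same way, (SS) makes $J-AI$ copositive. In particular, (S) implies $Z_\Delta(0)\le1$.

## 4 Existence for stable potentials

We consider three cases, each with an exponent $q$ and a range of a parameter $\lambda\ge0$. The constant $c_*=c_*(d,p)>0$ is chosen in the proof of Proposition 4.3.

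| Case | Hypothesis | $q$ | Range |
|---|---|---|---|
| (I) | (S) and $d\le3$ | $1$ | $\lambda<1$ |
| (II) | (S) and $(1+\theta)M_-\le c_*$ | $1$ | $\lambda\le1/2$ |
| (III) | (SS) | $2$ | $\lambda<A$ |

### 4.1 Integration by parts and Agmon weights

Fix a finite $\Lambda$, a symmetric matrix $J$ satisfying (3.3), arbitrary real numbers $b_k$, and $T\ge1$. Let $\nu$ be the probability measure with density (3.2) on the box
$$0\le s_k\le T_k:=T\langle k\rangle^{\delta/2},\qquad k\in\Lambda.$$
We set $s_k=0$ outside $\Lambda$ and write $\partial_k=\partial/\partial s_k$.

**Lemma 4.1.** *Let $w_k=g_k^2$, $k\in\Lambda$, be positive Lipschitz functions on this box, with $g_k>0$. Put $gs=(g_ks_k)_k$ and*
$$\mathcal D=M_-\sum_{k\ne j}|k-j|^{-p}(g_k-g_j)^2s_ks_j.$$
*Then, with sums over $\Lambda$,*
$$\nu\Big(\sum_kb_kw_ks_k+2\,gs\cdot J(gs)\Big)\le\nu\Big(\theta\sum_kw_k+\sum_ks_k\partial_kw_k+\mathcal D\Big).\tag{4.1}$$

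*Proof.* The function $s_k^\theta w_ke^{-U}$ vanishes at $s_k=0$ and is nonnegative at $s_k=T_k$. Integrating its $s_k$-derivative gives
$$\nu(w_ks_k\partial_kU)\le\nu(\theta w_k+s_k\partial_kw_k).$$
Since $w_k+w_j=2g_kg_j+(g_k-g_j)^2$,
$$\sum_kw_ks_k\partial_kU=\sum_kb_kw_ks_k+2\,gs\cdot J(gs)+\sum_{k\ne j}J_{kj}(g_k-g_j)^2s_ks_j.$$
By (3.3), the last sum is at least $-\mathcal D$. ∎

The error $\mathcal D$ is quadratic in $s$, whereas stability leaves only a linear term to absorb it. The weight must therefore vary slowly where the masses are large. We build it from a path metric.

Let $\sigma:\mathbb Z^d\to[1,\infty)$ be bounded and let $L\ge1$. For a cube $B=B(z,r)=\{y\in\mathbb Z^d:|y-z|\le r\}$ with $z\in\mathbb Z^d$ and integer radius $r\ge1$, put
$$\sigma(B)=\sum_{y\in B}\sigma_y,\qquad\ell(B)=\Big(\frac{L\,r^{d+2\delta}}{\sigma(B)}\Big)^{1/2}.$$
A *chain* from $k$ to $0$ is a sequence of cubes $B_1,\dots,B_n$ with $k\in B_1$, $0\in B_n$ and $B_m\cap B_{m+1}\ne\varnothing$. Its length is $\sum_m\ell(B_m)$. Let $\rho(k)$ be the least length of such a chain, with $\rho(0)=0$, and define
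$$w_k=e^{-\rho(k)}.$$

We have $\ell(B)\ge c\,r^\delta$ with $c>0$ depending on $\sup\sigma$. Hence only finitely many chains compete for the minimum, and $\rho(k)\ge c(|k|/2)^\delta$. In particular $\sum_kw_k<\infty$. Also,
$$|\rho(k)-\rho(j)|\le\ell(B)\qquad(k,j\in B).\tag{4.2}$$
In a minimal chain, $k$ belongs only to $B_1$, and non-consecutive cubes are disjoint. Otherwise some cubes could be deleted.

The next inequality is the only place where the condition $d\le3$ is used.

**Lemma 4.2.** *Put $\Theta(k)=\log(e|k|)$ if $d\le3$ and $\Theta(k)=1$ if $d\ge4$. There is $C_0=C_0(d,\delta)\ge1$ such that, for all $\sigma$ and $L$,*
$$\sqrt L\,\sum_{k\ne0}\Theta(k)\,w_k\le C_0\sum_{y\in\mathbb Z^d}w_y\sigma_y.\tag{4.3}$$

*Proof.* Constants in this proof depend only on $d$ and $\delta$. Fix $k\ne0$ and a minimal chain from $k$ to $0$, with radii $r_m$ and lengths $\ell_m$. Put
$$R_m=r_1+\dots+r_m,\qquad\tau_m=\ell_1+\dots+\ell_m,\qquad u_m=\min(1,\ell_m)\,e^{-\tau_{m-1}/2},$$
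with $\tau_0=0$. Since $\min(1,\ell)\le3(1-e^{-\ell/2})$, telescoping gives $\sum_mu_m\le3$.

*Step 1: one cube.* The chain $B_m,\dots,B_n$ shows that $w_y\ge w_ke^{\tau_{m-1}}$ for all $y\in B_m$. At a point of $B_m\cap B_{m+1}$, or at $0$ if $m=n$, we even have $w_y\ge w_ke^{\tau_m}$. As $\sigma\ge1$,
$$\sum_{y\in B_m}w_y\sigma_y\ge w_ke^{\tau_{m-1}}\max\{\sigma(B_m),e^{\ell_m}\}.$$
Let $X=\sqrt L\,r_m^\delta\ge1$, so that $\sigma(B_m)=X^2r_m^d/\ell_m^2$. If $\ell_m\le\sqrt X$, then $\sigma(B_m)\ge Xr_m^d/\min(1,\ell_m)^2$. If $\ell_m>\sqrt X$, then $e^{\ell_m}\ge cX^{1+d/\delta}\ge cXr_m^d$. In both cases,
$$\sum_{y\in B_m}w_y\sigma_y\ge c\sqrt L\,w_k\,r_m^{d+\delta}\,u_m^{-2}.\tag{4.4}$$

*Step 2: the whole chain.* Let $P(t)=t^{-d}\log^{-2}(et)$ for $t\ge1$, and $P(t)=1$ for $0\le t<1$. This function is nonincreasing, and $\sum_{y\in\mathbb Z^d}P(|y|/2)<\infty$. Put $a_m=(P(R_m)r_m^{d+\delta})^{1/3}$.

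We have $B_m\subset B(k,2R_m)$, and each site lies in at most two cubes of the chain. By (4.4) and Hölder's inequality,
$$2\sum_yP\big(\tfrac12|y-k|\big)w_y\sigma_y\ge c\sqrt L\,w_k\sum_m\frac{a_m^3}{u_m^2}\ge\frac c9\sqrt L\,w_k\Big(\sum_ma_m\Big)^3.\tag{4.5}$$

*Step 3: the logarithm.* We claim that $(\sum_ma_m)^3\ge c\,\Theta(k)$. Note that
$$a_m=(r_m/R_m)^{d/3}\,r_m^{\delta/3}\,\log^{-2/3}(eR_m).$$
Thus $a_1\ge c$, which proves the claim for $d\ge4$.

Let $d\le3$. Put $F_m=\log^{1/3}(eR_m)$ for $m\ge1$, and $F_0=0$. If $r_m\ge R_m/2$, which includes $m=1$, then
$$a_m\ge cR_m^{\delta/3}\log^{-2/3}(eR_m)\ge c'F_m.$$
If $r_m<R_m/2$, the mean value theorem and $d/3\le1$ give
$$F_m-F_{m-1}\le C\,\frac{r_m}{R_m}\log^{-2/3}(eR_m)\le Ca_m.$$
Hence $\sum_ma_m\ge cF_n$. Since $R_n\ge\max(1,|k|/2)$, the claim follows.

Insert the claim into (4.5) and sum over $k\ne0$. The summability of $P$ gives (4.3). ∎

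### 4.2 Weak dependence on boundary conditions

**Proposition 4.3.** *Let $b\in(0,1]$. Assume one of the following.*

1. *$d\le3$, and $q=1$.*
2. *$b=1/2$, $(1+\theta)M_-\le c_*$, and $q=1$.*
3. *$J-A'I$ is copositive for some $A'>0$, and $q=2$.*

*Then for every $z\in\Lambda$,*
$$\nu(s_z^q)\le C+C'\sum_{k\in\Lambda}\langle k\rangle^{-d-3\delta/2}(b-b_k)^+.\tag{4.6}$$
*The constant $C$ depends only on $d,p,\theta,M_-,b,A'$. The constant $C'$ may also depend on $T$ and $z$.*

*Proof.* Translating the lattice affects only the bound on the cutoffs $T_k$ and the constant $C'$. So we may assume $z=0$ and $T_k\le C'\langle k\rangle^{\delta/2}$.

*Cases 1 and 2.* Use the weights of Section 4.1 with $\sigma_k=1+\kappa s_k$, where $\kappa>0$ and $L\ge1$ are chosen below. On the box, each $\rho(k)$ is a minimum of finitely many smooth functions of $s$, so Lemma 4.1 applies. Put
$$S=\sum_kw_ks_k\ge s_0,\qquad W=\sum_{k\in\mathbb Z^d}w_k.$$

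We first estimate $\mathcal D$. Suppose $w_j\le w_k$ and $r/2<|k-j|\le r$ with $r\in\{1,2,4,\dots\}$. By (4.2), $(g_k-g_j)^2\le w_k\ell(B(k,r))^2/4$. Moreover,
$$\ell(B(k,r))^2\sum_{j\in B(k,r)}s_j\le\kappa^{-1}Lr^{d+2\delta}.$$
Summing over $k$ and dyadic $r$, we obtain
$$\mathcal D\le2^{p-1}\frac{M_-L}{\kappa}\sum_rr^{d+2\delta-p}\,S=:C_1\frac{M_-L}\kappa\,S.$$
Choose $\kappa=4C_1M_-L/b$. Then $\mathcal D\le bS/4$.

Next we estimate $s_k\partial_kw_k$, which vanishes for $k=0$. For $k\ne0$, at a point of differentiability, $\partial_k\rho(k)$ is the derivative of the length of any minimal chain. Only its first cube $B$, of radius $r$, contains $k$. We have $\ell(B)\le\sqrt L\,r^\delta$ and $\sigma(B)\ge(r^d\kappa s_k)^{1/2}$. Since $\delta\le d/2$,
$$s_k\partial_kw_k=w_k\frac{\ell(B)\,\kappa s_k}{2\sigma(B)}\le\tfrac12w_k\sqrt{L\kappa s_k}\le\frac b4w_ks_k+\frac{L\kappa}{4b}w_k.$$
By copositivity, (4.1) now yields
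$$\frac b2\,\nu(S)\le\Big(\theta+\frac{L\kappa}{4b}\Big)\nu(W)+\mathcal R,\qquad\mathcal R=\sum_{k\in\Lambda}(b-b_k)^+\,\nu(w_ks_k).\tag{4.7}$$

In case 1 take $L=1$. For each integer $N\ge1$, Lemma 4.2 gives
$$W\le(2N+1)^d+\frac{C_0}{\log(eN)}(W+\kappa S).$$
Thus $W\le C_\varepsilon+\varepsilon S$ for every $\varepsilon>0$.

In case 2 take $L=4C_0^2$. Lemma 4.2 gives $W\le2+\kappa S$. Here $\kappa=8C_1LM_-$, so we can choose $c_*(d,p)$ small enough that $(\theta+L\kappa/2)\kappa\le1/8$.

In either case, the term $\nu(W)$ in (4.7) can be absorbed, and $\nu(s_0)\le C+4\mathcal R/b$.

It remains to bound $\mathcal R$. A chain from $k$ to $0$ with total radius $R\ge|k|/2$ lies in $B(0,2R)$. The cutoffs give $\sigma(B_m)\le C'r_m^dR^{\delta/2}$, so the chain has length at least
$$c'R^{-\delta/4}\sum_mr_m^\delta\ge c'R^{3\delta/4}.$$
Hence $w_k\le\exp(-c'(|k|/2)^{3\delta/4})$. In particular $w_ks_k\le C'\langle k\rangle^{-d-3\delta/2}$, which proves (4.6).

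*Case 3.* Take the deterministic weights $w_k=(1+\alpha|k|)^{-d-2\delta}$. We claim that
$$\sup_k\,w_k^{-1}\sum_{j\ne k}|k-j|^{-p}(g_k-g_j)^2\longrightarrow0\qquad(\alpha\downarrow0).\tag{4.8}$$
Put $D=\alpha^{-1}+|k|$. For $|j-k|\le D/2$ we have $|g_j/g_k-1|\le C\min(1,\alpha|j-k|)$. The contribution of these $j$ tends to zero uniformly in $k$, by dominated convergence. For the other $j$, use $(g_k-g_j)^2\le w_k+w_j$. Their contribution is at most
$$\sum_{|y|>1/(2\alpha)}|y|^{-p}+w_k^{-1}(D/2)^{-p}\sum_jw_j\le C\alpha^{p-d}.$$
This proves (4.8).

Since $2s_ks_j\le s_k^2+s_j^2$, a sufficiently small $\alpha$ gives $\mathcal D\le A'\sum_kw_ks_k^2$. Then (4.1) implies
$$A'\,\nu\Big(\sum_kw_ks_k^2\Big)\le\theta\sum_kw_k+\mathcal R,$$
with $\mathcal R$ as in (4.7). Again $w_ks_k\le C'\langle k\rangle^{-d-3\delta/2}$, and (4.6) follows. ∎

Let $\Omega_T=\{\eta:\eta(Q_k)\le T_k\text{ for all }k\in\mathbb Z^d\}$. For finite $\mathcal K\subset\mathbb Z^d$, put $\Sigma_{\mathcal K}(\eta)=\sum_{k\in\mathcal K}\eta(Q_k)^q$.

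**Proposition 4.4.** *In cases (I)–(III), let $\lambda$ be in the stated range. There is $C_\lambda<\infty$ such that for all $T\ge1$, all finite $\Lambda\supset\mathcal K$ and all admissible $\xi$,*
$$\pi_{\Delta_\Lambda}\big(1_{\Omega_T}e^{\lambda\Sigma_{\mathcal K}}\,\big|\,\xi\big)\le\exp\big(C_\lambda|\mathcal K|+\varepsilon_\Lambda\big).\tag{4.9}$$
*Here $\varepsilon_\Lambda$ is independent of $\xi$ and tends to $0$ as $\Lambda\uparrow\mathbb Z^d$ with $T$ and $\mathcal K$ fixed. For $\xi=0$ the term $\varepsilon_\Lambda$ can be omitted.*

*Proof.* The left side vanishes unless the restriction of $\xi$ to $\Delta_\Lambda^c$ lies in $\Omega_T$. In that case, given the shapes and the event $\Omega_T$, the masses have a law $\nu$ as in Section 4.1, with
$$|b_k-1|\le h_k^\Lambda:=CT\sum_{j\notin\Lambda}|k-j|^{-p}\langle j\rangle^{\delta/2}.$$
We have $h_k^\Lambda\le CT\langle k\rangle^{\delta/2}$, and $h_k^\Lambda\to0$ for each $k$ as $\Lambda\uparrow\mathbb Z^d$.

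Let $\nu_t$ be the probability measure proportional to $e^{t\Sigma_{\mathcal K}}\nu$. Then
$$\log\nu(e^{\lambda\Sigma_{\mathcal K}})=\int_0^\lambda\sum_{z\in\mathcal K}\nu_t(s_z^q)\,dt.$$
For $q=1$, the tilt lowers $b_k$ by $t$ on $\mathcal K$. For $q=2$, it lowers $J_{kk}$ by $t$ on $\mathcal K$. So Proposition 4.3 applies to every $\nu_t$, with $b=1-\lambda$ in case (I), $b=1/2$ in case (II), and $b=1$, $A'=A-\lambda$ in case (III).

The sum in (4.6) is at most $\sum_{k\in\Lambda}\langle k\rangle^{-d-3\delta/2}h_k^\Lambda$, which tends to zero by dominated convergence. For $\xi=0$ the sum in (4.6) vanishes. ∎

### 4.3 Local equicontinuity

Measures *converge locally* if their integrals converge for every bounded measurable function of $\eta_\Delta$, for every $\Delta$. The following is a version of the equicontinuity argument of [7, Chapter 4].

**Lemma 4.5.** *Let $\mu_n$ be probability measures on $\mathbb K$ with $\sup_{n,k}\mu_n(\eta(Q_k))<\infty$. Suppose that, for each $\Delta$, they satisfy the DLR equation in $\Delta$ for all large $n$. Then a subsequence converges locally to some $\mu\in G^t(\phi)$.*

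*Proof.* Fix $\Delta$ and use the notation of Lemma 3.3. The event $E_T=\{\zeta(\Delta)\le T,\ Y(\xi)\le T\}$ satisfies $\mu_n(E_T^c)\le C/T$. For a measurable set $E$, apply the symmetry of $\hat\mu_n$ to
$$\{\zeta\in E\}\cap E_T\cap\{\zeta'(\Delta)\le T\}.$$
By (3.1), we obtain for all large $n$ and all $T$
$$\mu_n(\eta_\Delta\in E)\le C/T+C_T\,\mathcal G_\Delta(E).$$
The laws of $\eta_\Delta$ therefore have uniformly integrable densities with respect to $\mathcal G_\Delta$. The Dunford–Pettis theorem, a diagonal argument and Kolmogorov's extension theorem give a local limit $\mu$ along a subsequence.

The first moment bound passes to $\mu$. Thus, $\mu$-almost surely, $Y<\infty$ and $\sum_k\eta(Q_k)e^{-\alpha|k|}<\infty$ for all $\alpha>0$. The latter implies temperedness.

Let $F(\zeta,\zeta',\xi)$ be bounded, local in $\xi$, and zero unless $\zeta(\Delta),\zeta'(\Delta)\le T$. Put $\chi(\xi)=(1-Y(\xi)/T)^+$. Then $\hat\mu_n(F\chi)=\mu_n(\Phi)$, where
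$$\Phi(\eta)=\chi(\xi)\int F(\zeta,\zeta',\xi)\,e^{-H_\Delta(\zeta'|\xi)}\,\mathcal G_\Delta(d\zeta').$$
Let $\eta^R$ be the restriction of $\eta$ to $[-R,R)^d$. By (3.1), $\Phi$ is bounded, and for large $R$,
$$|\Phi(\eta)-\Phi(\eta^R)|\le C\,Y(\eta-\eta^R).$$
The right side has expectation $O(R^{d-p})$, uniformly under $\mu_n$ and $\mu$. Hence $\hat\mu_n(F\chi)\to\hat\mu(F\chi)$.

The same holds with $\zeta$ and $\zeta'$ exchanged in $F$. A monotone class argument and $T\to\infty$ show that $\hat\mu$ is symmetric. Lemma 3.3 completes the proof. ∎

### 4.4 Existence of Gibbs measures

**Theorem 4.6.** *Let $\theta>0$ and let Assumption $(\phi)$ hold.*

**(a)** *For $d\le3$,*
$$G(\phi)\ne\varnothing\iff G^t(\phi)\ne\varnothing\iff G^{\rm sp}(\phi)\ne\varnothing\iff\phi\text{ is stable}.$$

**(b)** *For every $d$, we have $G^{\rm sp}(\phi)\ne\varnothing$ if $\phi$ is superstable, or if $\phi$ is stable and $(1+\theta)M_-\le c_*$.*

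**(c)** *For every $d$, a stable translation invariant $\phi$ has a translation invariant tempered Gibbs measure of intensity at most $\theta$.*

*Proof.* By Lemma 3.2, parts (a) and (b) reduce to showing $G^{\rm sp}(\phi)\ne\varnothing$ in cases (I)–(III).

Let $\mu_n=\pi_{[-n,n)^d}(\cdot|0)$. By the independence property of $\mathcal G_\theta$, this measure satisfies the DLR equation in every subset of $[-n,n)^d$. Letting $T\to\infty$ in (4.9) with $\xi=0$ gives
$$\mu_n(e^{\lambda\Sigma_{\mathcal K}})\le e^{C_\lambda|\mathcal K|}.$$
Lemma 4.5 yields a Gibbs measure $\mu$ satisfying the same bound. By the Borel–Cantelli lemma, $\eta(Q_k)^q=O(\log(2+|k|))$ almost surely. Thus $\mu\in G^{\rm sp}(\phi)$.

For (c), apply Lemma 4.1 with $w_k=b_k=1$ and let $T\to\infty$. This gives
$$\pi_{\Delta_\Lambda}\big(\eta(\Delta_\Lambda)\,\big|\,0\big)\le\theta|\Lambda|.$$
Take $\Delta_\Lambda=[-n^2-n,n^2+n)^d$. Let $\mu_n$ be the law of $\eta(\cdot+x)$, where $\eta$ has law $\pi_{\Delta_\Lambda}(\cdot|0)$ and $x$ is independent and uniform in $[-n^2,n^2)^d$. Then $\mu_n$ satisfies the DLR equation in subsets of $[-n,n)^d$, and
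$$\mu_n(\eta(\Delta))\le\theta(1+1/n)^d|\Delta|.$$
A fixed translation changes $\mu_n$ by $o(1)$ in total variation. The limit given by Lemma 4.5 therefore has the asserted properties. ∎

### 4.5 Moment estimates for Gibbs measures

**Theorem 4.7.** *In cases (I)–(III), for $\lambda$ in the stated range, every $\mu\in G^{\rm sp}(\phi)$ satisfies*
$$\int\exp\Big\{\lambda\sum_{k\in\mathcal K}\eta(Q_k)^q\Big\}\,\mu(d\eta)\le e^{C_\lambda|\mathcal K|}\qquad\text{for all finite }\mathcal K\subset\mathbb Z^d.\tag{4.10}$$
*The set $G^{\rm sp}(\phi)$ is sequentially compact for local convergence.*

*Proof.* Integrate (4.9) with respect to $\mu$ and use the DLR equation. Let $\Lambda\uparrow\mathbb Z^d$ and then $T\to\infty$. Since $\mu(\Omega_T)\uparrow1$, this gives (4.10).

By Lemma 4.5, every sequence in $G^{\rm sp}(\phi)$ has a subsequence converging locally to a Gibbs measure. The limit inherits (4.10), so it belongs to $G^{\rm sp}(\phi)$. ∎

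The range $\lambda<1$ in case (I) is optimal, as $\phi=0$ shows.

## 5 Non-existence in dimensions $d\ge4$

**Theorem 5.1.** *For every $d\ge4$ and $\theta>0$ there is a bounded, measurable, finite range, positive semidefinite potential $\phi$ with $G(\phi)=\varnothing$.*

A dilation of $\mathbb R^d$ changes $\theta$ by an arbitrary factor and preserves the listed properties. We may therefore assume $\theta=2$.

The potential will be built on a chain of lattice boxes. Entropy pushes the mass upwards at each site, and each box gathers this effect at one corner. Successive boxes force the mass at the origin to become arbitrarily large.

### 5.1 A branched network

Two sites of $\mathbb Z^d$ are *adjacent* if $|k-j|=1$ in the maximum norm.

**Lemma 5.2.** *Let $d\ge4$, $i\ge1$, $V=\{0,\dots,2^i-1\}^d$ and $N=|V|$. There are coordinatewise nonincreasing, self-avoiding paths $\gamma_x$ in $V$ from each $x\in V$ to $0$ such that the number $D_k$ of paths visiting $k$ satisfies*
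$$\sum_{k\in V}D_k^{2/3}\le10N.\tag{5.1}$$
*Moreover $D_k\ge1$ for all $k$, $D_0=N$, and $D_k=1$ at the corner opposite to $0$.*

*Proof.* Put $x^{(j)}=2^j\lfloor x/2^j\rfloor$, with the floor taken in each coordinate. Then $x^{(j)}-x^{(j+1)}\in2^j\{0,1\}^d$. Form $\gamma_x$ by joining $x^{(0)},\dots,x^{(i)}$ with straight lattice segments.

At level $j$ there are $N2^{-jd}$ segments, indexed by their starting points. Each has at most $2^{j+1}$ sites and serves $2^{jd}$ paths. By subadditivity of $t\mapsto t^{2/3}$,
$$\sum_kD_k^{2/3}\le2N\sum_{j\ge0}2^{j(1-d/3)}\le\frac{2N}{1-2^{-1/3}}<10N.$$
The other assertions follow from the construction. ∎

### 5.2 The potential

Fix $\varepsilon=1/44$ and $\beta=20\cdot3^d\varepsilon^{-2}$, and let $\mathbf1=(1,\dots,1)$. Given integers $i_n\ge1$ and numbers $t_n\ge1$, put
$$o_1=0,\qquad o_{n+1}=o_n+2^{i_n}\mathbf1,\qquad V_n=o_n+\{0,\dots,2^{i_n}-1\}^d,\qquad N_n=|V_n|.$$
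Let $o_n'=o_{n+1}-\mathbf1$ be the far corner of $V_n$. Join adjacent sites of $\bigcup_nV_n$ by edges. The only edges between different boxes are $\{o_n',o_{n+1}\}$.

Translate the paths of Lemma 5.2 to $V_n$ and define
$$\psi_k=\varepsilon D_k^{2/3}/t_n\quad(k\in V_n),\qquad c_{kj}=\beta\min(\psi_k,\psi_j)^2\quad\text{for each edge }\{k,j\}.$$
Set $c_{kj}=0$ for all other pairs. Note that $\psi_{o_n'}=\varepsilon/t_n\le\varepsilon$. Define the symmetric matrix $J$ by
$$s\cdot Js=\sum_{\text{edges }\{k,j\}}c_{kj}\Big(\frac{s_k}{\psi_k}-\frac{s_j}{\psi_j}\Big)^2,\tag{5.2}$$
and put $\phi(x,y)=J_{kj}$ for $x\in Q_k$, $y\in Q_j$. This potential is positive semidefinite, is bounded by $3^d\beta$, and vanishes for $|x-y|\ge2$.

We choose the parameters inductively, starting with $i_1=t_1=1$. Let $n\ge2$ and $V_{<n}=V_1\cup\dots\cup V_{n-1}$. Give the edge $\{o_{n-1}',o_n\}$ the provisional weight $\beta\psi_{o_{n-1}'}^2$. Let $f=f^{(n)}$ solve the finite Dirichlet problem
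$$2\sum_jc_{kj}(f_k-f_j)=\psi_k\quad(k\in V_{<n}),\qquad f_{o_n}=0.\tag{5.3}$$
It depends only on the first $n-1$ boxes. Now choose first $t_n\ge1$ and then $i_n$ so large that
$$\psi_0\big(t_n/2-f_0^{(n)}\big)\ge n,\qquad N_n\ge4\beta\varepsilon t_n^2.\tag{5.4}$$
Then $\psi_{o_n}=\varepsilon N_n^{2/3}/t_n\ge\varepsilon\ge\psi_{o'_{n-1}}$, so the provisional weight is the actual one.

### 5.3 Proof of Theorem 5.1

Fix $n\ge2$, the set $\Lambda=V_1\cup\dots\cup V_n$, and an arbitrary $\xi\in\mathbb K$. Let $\mathbb E$ denote expectation under $\pi_{\Delta_\Lambda}(\cdot|\xi)$. The masses $s_k$, $k\in\Lambda$, have density proportional to
$$\exp\Big\{-\sum_{\text{edges meeting }\Lambda}c_{kj}\Big(\frac{s_k}{\psi_k}-\frac{s_j}{\psi_j}\Big)^2\Big\}\prod_{k\in\Lambda}s_ke^{-s_k},\tag{5.5}$$
where $s_{o_{n+1}}=\xi(Q_{o_{n+1}})$. Put $m_k=\mathbb Es_k/\psi_k\ge0$.

The density vanishes at $s_k=0$ and at infinity. Integration by parts and Jensen's inequality give
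$$\frac1{m_k}\le\mathbb E\frac{\psi_k}{s_k}=\psi_k+2\sum_jc_{kj}(m_k-m_j),\qquad k\in\Lambda.\tag{5.6}$$

*Step 1: the corner of the last box.* We show that $m_{o_n}\ge t_n/2$. For $k\in V_n$ put $v_k=(1-m_k/t_n)^+\in[0,1]$. For an edge $e=\{k,j\}$ inside $V_n$, write $D_e=\min(D_k,D_j)$ and $\nabla_ev=|v_k-v_j|$.

Multiply (5.6) by $t_nv_k$ and sum over $k\in V_n$. We estimate the terms as follows.

* The left side is at least $\sum_kv_k$, because $v_k>0$ implies $m_k<t_n$.
* By (5.1), $\sum_kt_n\psi_kv_k\le10\varepsilon N_n$.
* We have $(m_k-m_j)(v_k-v_j)\le-t_n(\nabla_ev)^2$. Hence an edge $e$ inside $V_n$ contributes at most $-2\beta\varepsilon^2D_e^{4/3}(\nabla_ev)^2$.
* The two edges leaving $V_n$ have weight at most $\beta\varepsilon^2$, and $v_k(m_k-m_j)\le t_n$. By (5.4), they contribute at most $4\beta\varepsilon^2t_n^2\le\varepsilon N_n$ in total.

Consequently,
$$\sum_{k\in V_n}v_k+2\beta\varepsilon^2\sum_eD_e^{4/3}(\nabla_ev)^2\le11\varepsilon N_n=\frac{N_n}4.\tag{5.7}$$

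Now sum the inequality $v_{o_n}\le v_x+\sum_{e\in\gamma_x}\nabla_ev$ over $x\in V_n$. At most $D_e$ paths use the edge $e$, and $\sum_eD_e^{2/3}\le10\cdot3^dN_n$ by (5.1). The Cauchy–Schwarz inequality and (5.7) yield
$$N_nv_{o_n}\le\sum_kv_k+\sum_eD_e\nabla_ev\le\frac{N_n}4+\Big(\frac{N_n}{8\beta\varepsilon^2}\Big)^{1/2}\big(10\cdot3^dN_n\big)^{1/2}=\frac{N_n}2.$$
Thus $m_{o_n}\ge t_n/2$.

*Step 2: the origin.* By (5.3) and (5.6), the function $u=m+f^{(n)}$ satisfies $\sum_jc_{kj}(u_k-u_j)\ge0$ on $V_{<n}$. This set is connected, and its only exterior neighbour is $o_n$. The minimum principle gives $m_0+f_0^{(n)}\ge m_{o_n}$. By Step 1 and (5.4),
$$\mathbb Es_0=\psi_0m_0\ge n.$$

*Step 3: conclusion.* The density (5.5) is log-concave. For a log-concave density on a Euclidean space, every half-space containing the mean has probability at least $1/e$ (Grünbaum's inequality; see [10, Lemma 5.12]). Hence
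$$\pi_{\Delta_\Lambda}\big(\eta(Q_0)\ge n\,\big|\,\xi\big)\ge1/e\qquad\text{for every }\xi\in\mathbb K.$$
A Gibbs measure $\mu$ would therefore satisfy $\mu(\eta(Q_0)\ge n)\ge1/e$ for all $n\ge2$. This is impossible, since $\eta(Q_0)<\infty$ for every $\eta\in\mathbb K$. ∎

## 6 Some remarks

1. Let $\phi$ be the potential of Theorem 5.1. By Theorem 4.6(b), the potential $\phi+A\sum_k1_{Q_k}\otimes1_{Q_k}$ has a Gibbs measure for every $A>0$. So does $t\phi$ for all small $t>0$. Thus for $d\ge4$, existence can be lost by an arbitrarily small bounded perturbation, or by lowering the temperature.

2. Theorem 4.7 concerns subpolynomial growth, whereas the a priori bounds of [8] cover all tempered measures. For superstable potentials of finite range, our proof also covers that larger class. One restricts $\mathcal D$ and $h_k^\Lambda$ to interacting pairs, and uses $w_k=e^{-\alpha|k|}$ and $T_k=Te^{\alpha|k|/4}$ with $\alpha$ small. Then (4.8) is immediate, and the boundary term is dominated by a constant times $\sum_ke^{-\alpha|k|/2}$.

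3. We have used the independence of mass and shape, which is special to the Gamma measure. Other Lévy intensities are treated in [3, 8] under a repulsion condition. We do not determine the critical dimension for them, and we do not address uniqueness.
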